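\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\piet}{\pi_1^{\text{\rm \'et}}}

\begin{document}

\title[Stratified bundles on simply connected varieties]
{Stratified bundles on simply connected varieties: an elementary proof}
\author{Claude}
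\date{Autonomous unpublished manuscript}
\subjclass[2020]{14G17, 14F35, 14G15}
\keywords{Stratified bundles, fundamental groups, Cartier operator,
Frobenius correspondences}

\begin{abstract}
We give a short proof of the theorem of Esnault and Srinivas that, over
$\bar\F_p$, every stratified bundle on the regular locus of a normal
projective variety is trivial if this locus is simply connected. The proof
needs no stability, moduli spaces, Chern classes or Lefschetz theorem. The
theorem of Hrushovski used in the earlier proofs is proved in an appendix
by linear algebra.
\end{abstract}
\maketitle

\section{Introduction}

A regular singular flat connection on a smooth complex variety is determined
by its monodromy. The monodromy group is linear and finitely generated, hence
residually finite, so the connection is trivial as soon as the \'etale
fundamental group is (\cite{Mal40}, \cite{Gro70}). In characteristic $p>0$,
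the counterparts of flat connections are the stratified bundles. Gieseker
\cite{Gie75} conjectured that they too are trivial on a simply connected
smooth projective variety, and Esnault and Mehta \cite{EM10} proved it.
Over $\bar\F_p$, Esnault and Srinivas \cite[Thm.~3.2]{ES16} extended the
result to the regular locus $U$ of a normal projective variety $X$. Our
purpose is to deduce their theorem, Theorem~\ref{thm:main} below, from
textbook facts.

\medskip

A stratified bundle is a sequence of vector bundles $E_n$, each of which is
the Frobenius pull-back of the next. The plan of \cite{EM10} is to put the
$E_n$ in a family of finite type, to find in this family a bundle which is
periodic under Frobenius, and to trivialize that bundle on an \'etale cover
as in \cite{LS77}. When all $E_n$ are defined over one finite field, it goes
back to Brenner and Kaid \cite{BK08}. We keep this plan.

\medskip

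In \cite{ES16}, the plan is carried out with four substantial tools. Chern
class estimates on a resolved surface, together with Langer's boundedness
theorem, control the Hilbert polynomials of the reflexive extensions of the
$E_n$. A Lefschetz theorem, which rests on an algebraization theorem of Bost,
reduces the problem to stable sheaves. On the moduli space of those sheaves,
Frobenius pull-back is shown to induce a dominant rational self-map of a
suitable subvariety. Finally, Hrushovski's theorem \cite[Cor.~1.2]{Hru04}
provides periodic points.

\medskip

Several of these steps have since been revisited. Langer
\cite[\S6.3]{Lan22} derives the boundedness from his theory of Chern classes
on normal varieties, and Yi \cite[Prop.~3.1]{Yi25} has a short
Riemann--Roch argument for bundles defined on all of $X$. Sun \cite{Sun17}
treats the smooth projective case with representation spaces. Langer and
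Zhang \cite{LZ25} simplify the reduction to stable bundles and prove
Gieseker's conjecture for normal proper varieties. Varshavsky \cite{Var18}
proves Hrushovski's theorem using alterations and Deligne's purity theorem.

\medskip

Our proof stays on $U$. In Section~\ref{sec:bound} we observe that Keeler's
proof of a Fujita type freeness theorem \cite[\S3]{Kee08} applies to the
$E_n$, and shows in a few lines that for large $n$ they become globally
generated after one fixed twist. Consequently they are the images of
matrices which lie in one finite dimensional vector space.

\medskip

In Section~\ref{sec:main} we use this vector space in place of a moduli
space. Frobenius pull-back does not define a map on it, but by Chevalley's
theorem it defines a constructible relation, and this is enough to produce a
periodic bundle. Being non-trivial is also a constructible condition. This is
why neither stability nor a separate study of extensions is needed.

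\medskip

Granting Hrushovski's theorem, as \cite{ES16} does, these two sections are
the whole proof. Appendix~\ref{app} proves that theorem as well, by computing
in two ways the trace of an endomorphism of a finite dimensional vector
space. The statement is Hrushovski's; to our knowledge the argument is new.

\section{Boundedness}\label{sec:bound}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$,
and $X$ is an irreducible normal projective variety of dimension $d$ over
$k$, with a very ample line bundle $\sO_X(1)$. We write $j:U\to X$ for the
inclusion of the regular locus, $\omega_U$ for its canonical bundle, and $F$
for the absolute Frobenius. As $X$ is normal, $j_*\sO_U=\sO_X$, and $j_*V$ is
coherent for every vector bundle $V$ on $U$. Hence
\begin{equation}\label{eq:finite}
H^0(U,\sO_U)=k,\qquad \dim_k H^0(U,V)<\infty .
\end{equation}

\begin{defn}
A \emph{stratified bundle} on $U$ is a sequence $(E_n,\sigma_n)_{n\ge0}$ of
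vector bundles $E_n$ and isomorphisms $\sigma_n:E_n\to F^*E_{n+1}$. It is
\emph{trivial} if there are global frames $e_n$ of $E_n$ with
$\sigma_n(e_n)=F^*e_{n+1}$ for all $n$.
\end{defn}

By a theorem of Katz \cite[Thm.~1.3]{Gie75}, stratified bundles are the same
as $\sO_U$-coherent $\sD_U$-modules. We say that a morphism of vector bundles
on $U$ has \emph{constant rank $r$} if it has rank $r$ at every closed point.
Its kernel and image are then subbundles, and their formation commutes with
pull-back. We set
\[
L=\omega_U\otimes\sO_X(d+1)|_U .
\]

\begin{thm}\label{thm:bound}
Let $(E_n,\sigma_n)$ be a stratified bundle of rank $r\ge1$ on $U$. For all
large $n$, the bundle $E_n$ is isomorphic to the image of a morphism
\[
P_n:(L^{-1})^{\oplus(r+d)}\longrightarrow L^{\oplus(r+d)}
\]
of constant rank $r$.
\end{thm}

We use two standard facts. The Cartier operator is a surjective
$\sO_U$-linear map $F_*\omega_U\to\omega_U$ (\cite[\S1.3]{BrK05}). A coherent
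sheaf $\sG$ on $X$ with $H^i(X,\sG(-i))=0$ for all $i>0$ is globally
generated (Mumford, see \cite[Thm.~1.8.5]{Laz04}). We combine them as in
\cite[Lem.~3.2, Thm.~3.4]{Kee08}.

\begin{lem}\label{lem:gg}
For all large $n$, the bundle $E_n\otimes L$ is globally generated on $U$.
\end{lem}

\begin{proof}
Let $\sG$ be a coherent sheaf on $X$ extending $E_0\otimes\omega_U$, and put
$\sG_n=(F^n_*\sG)(d+1)$. Since $F$ is finite, the projection formula and
Serre vanishing give, for $n$ large,
\[
H^i(X,\sG_n(-i))=H^i\bigl(X,\sG(p^n(d+1-i))\bigr)=0,\qquad 1\le i\le d .
\]
So $\sG_n$ is globally generated. As $E_0\cong (F^n)^*E_n$, the projection
formula also gives
\[
\sG_n|_U\cong E_n\otimes F^n_*\omega_U\otimes\sO_X(d+1)|_U .
\]
The $n$-th iterate of the Cartier operator maps this sheaf onto
$E_n\otimes L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
A globally generated bundle of rank $r$ on $U$ is generated by $r+d$ general
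sections. Indeed, the $(r+d)$-tuples of sections which fail to span the fibre
at a given point form a subset of codimension $d+1$, and $\dim U=d$. Thus
Lemma~\ref{lem:gg}, applied to $(E_n)$ and to the dual stratified bundle,
yields for $n$ large surjections from $(L^{-1})^{\oplus(r+d)}$ onto $E_n$ and
onto $E_n^\vee$. Let $P_n$ be the first one followed by the transpose of the
second.
\end{proof}

\section{Main theorem}\label{sec:main}

From now on $k=\bar\F_p$. We identify varieties with their sets of
$k$-points, and regard finite dimensional $k$-vector spaces as affine spaces.

\begin{thm}[Esnault--Srinivas]\label{thm:main}
Let $U$ be the regular locus of a normal projective variety $X$ over
$\bar\F_p$. If $\piet(U)=0$, then every stratified bundle on $U$ is trivial.
\end{thm}

We need three auxiliary statements. The first replaces the moduli space. Fix
$r\ge1$. For vector bundles $V,W$ on $U$, let $M(V,W)$ be the set of
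morphisms of constant rank $r$. It is a subset of $\Hom(V,W)$, which is
finite dimensional by \eqref{eq:finite}.

\begin{lem}\label{lem:constr}
Let $V,W,V',W'$ be vector bundles on $U$.
\begin{itemize}
\item[i)] The set $M(V,W)$ is constructible.
\item[ii)] The set of pairs $(P,P')\in M(V,W)\times M(V',W')$ with
$\im P\cong\im P'$ is constructible.
\end{itemize}
\end{lem}

\begin{proof}
The pairs $(P,x)\in\Hom(V,W)\times U$ such that the rank of $P$ at $x$
differs from $r$ form a constructible set. Its projection, which is the
complement of $M(V,W)$, is constructible by Chevalley's theorem. This
proves~i).

The bundles $\im P$ and $\im P'$ are isomorphic if and only if some
$G:V\to W'$ has the same kernel as $P$ and the same image as $P'$. This
condition on $G$ says exactly that the three morphisms
\[
G:V\to W',\qquad (P,G):V\to W\oplus W',\qquad G+P':V\oplus V'\to W'
\]
have constant rank $r$. By i), such triples $(P,P',G)$ form a constructible
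set. Projecting it proves~ii).
\end{proof}

The second statement extends to relations the usual deduction of periodic
points from Hrushovski's theorem (\cite[Prop.~5.5]{Fak03},
\cite[Thm.~3.14]{EM10}).

\begin{prop}\label{prop:cycle}
Let $H$ be an affine space over $\bar\F_p$, and let $R\subset H\times H$ be
constructible. Assume that there is an infinite sequence $(z_n)$ with
$(z_n,z_{n+1})\in R$ for all $n$. Then there are $s\ge1$ and points
$w_0,\dots,w_s$ with $w_s=w_0$ and $(w_i,w_{i+1})\in R$ for $0\le i<s$.
\end{prop}

\begin{proof}
Call a subset of $\N$ \emph{large} if it has positive upper density. If a
finite union of sets is large, then one of them is large. Choose a closed
subset $Z\subset H$, minimal among those for which $S=\{n: z_n\in Z\}$ is
large. By minimality, $Z$ is irreducible.

Let the upper density of $S$ exceed $1/l$. The elements $n\in S$ for which
none of $n+1,\dots,n+l$ lies in $S$ have upper density at most $1/l$. Hence
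$\{n\in S: n+h\in S\}$ is large for some $h$ with $1\le h\le l$. So we can
choose a closed subset $\Gamma\subset Z\times Z$, minimal among those which
contain $(z_n,z_{n+h})$ for a large set of $n$. By minimality, $\Gamma$ is
irreducible and these pairs are dense in it. By minimality of $Z$, both
projections $\Gamma\to Z$ are dominant.

The pairs of points joined by a chain of $h$ steps in $R$ form a set $R_h$,
constructible by Chevalley's theorem. It contains every $(z_n,z_{n+h})$, hence
a non-empty affine open subset $C$ of $\Gamma$. Choose a finite field $\F_q$
over which $Z\subset H$ and $C\subset H\times H$ are defined. Apply
Theorem~\ref{thm:hru} to their coordinate rings over $\F_q$, with $a$ and $b$
induced by the second and the first projection. We obtain a point
$(z,\phi(z))\in C$, where $\phi$ raises coordinates to the $Q$-th power, for
some power $Q$ of $q$. As $C$ is defined over $\F_q$,
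\[
(\phi^i(z),\phi^{i+1}(z))\in C\subset R_h\qquad\text{for all } i\ge0 .
\]
The coordinates of $z$ lie in a finite field, so $\phi^i(z)=z$ for some
$i\ge1$.
\end{proof}

The third statement is due to Lange and Stuhler \cite[Satz~1.4]{LS77}. We
recall its proof.

\begin{lem}\label{lem:LS}
Assume $\piet(U)=0$. Let $E$ be a vector bundle on $U$ with an isomorphism
$\tau:(F^s)^*E\to E$, where $s\ge1$. Then $E$ is trivial.
\end{lem}

\begin{proof}
In the frame bundle of $E$, let $Y$ be the closed subscheme of frames $e$
with $\tau((F^s)^*e)=e$. Choose a local frame $e_0$, and write
$\tau((F^s)^*e_0)=e_0\gamma$ and $e=e_0g$. The equation of $Y$ becomes
$\gamma g^{(p^s)}=g$, the exponent being applied to each entry. Thus $Y$ is
locally a pull-back of the Lang map $g\mapsto g\,(g^{(p^s)})^{-1}$ of the
general linear group, which is finite, \'etale and surjective
(\cite{Lang56}). So $Y\to U$ is a finite \'etale cover. It has a section,
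which is a global frame of $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(E_n,\sigma_n)$ be a stratified bundle of rank $r\ge1$. We first show
that every vector bundle $E_n$ is trivial. Suppose not. Since pull-backs of
trivial bundles are trivial, $E_n$ is then non-trivial for all large $n$.

Put $V=(L^{-1})^{\oplus(r+d)}$, $W=L^{\oplus(r+d)}$ and $H=\Hom(V,W)$. Let
$T\subset M(V,W)$ be the set of morphisms whose image is a non-trivial
bundle. It is constructible, by Lemma~\ref{lem:constr} with $P'$ the identity
of $\sO_U^{\oplus r}$. The map $P\mapsto F^*P$ from $H$ to $\Hom(F^*V,F^*W)$
is a morphism of varieties, because in a basis $(\beta_i)$ of $H$ it reads
$\sum t_i\beta_i\mapsto\sum t_i^pF^*\beta_i$. For $P\in T$, the morphism
$F^*P$ has constant rank $r$ and image $F^*\im P$. So
\[
R=\{(P,P')\in T\times T:\ \im P\cong F^*\im P'\}
\]
is constructible, again by Lemma~\ref{lem:constr}. The morphisms of
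Theorem~\ref{thm:bound} satisfy $(P_n,P_{n+1})\in R$ for all large $n$.
Proposition~\ref{prop:cycle} therefore gives $P\in T$ and $s\ge1$ with
$\im P\cong(F^s)^*\im P$. By Lemma~\ref{lem:LS}, $\im P$ is trivial. This
contradicts the definition of $T$.

It remains to choose compatible frames (compare \cite[Prop.~1.7]{Gie75}).
Since $E_n$ is trivial and $H^0(U,\sO_U)=k$, the global frames of $E_n$ are
the bases of $H^0(U,E_n)$. The $p$-linear map
\[
H^0(U,E_{n+1})\to H^0(U,E_n),\qquad e\mapsto\sigma_n^{-1}(F^*e),
\]
thus takes bases to bases, and it is bijective because $k$ is perfect. Hence
a frame $e_0$ of $E_0$ lifts successively to frames $e_n$ of $E_n$ with
$\sigma_n(e_n)=F^*e_{n+1}$.
\end{proof}

\begin{rmk}
The normality of $X$ was used only through \eqref{eq:finite}. So the proof
applies to every simply connected smooth quasi-projective variety over
$\bar\F_p$ which satisfies \eqref{eq:finite}. The hypothesis $k=\bar\F_p$ was
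used only in Proposition~\ref{prop:cycle}.
\end{rmk}

\appendix

\section{Correspondences meet the graph of Frobenius}\label{app}

This appendix is independent of the preceding sections and has its own
notation. Unadorned tensor products are over $\F_q$. We prove the following
affine form of \cite[Cor.~1.2]{Hru04} and \cite[Thm.~0.1]{Var18}. We do not
prove Hrushovski's finer estimate for the number of solutions, which is not
needed here.

\begin{thm}[Hrushovski]\label{thm:hru}
Let $A$ and $B$ be finitely generated $\F_q$-algebras, with $B$ geometrically
integral. Let $a,b:A\to B$ be injective homomorphisms of $\F_q$-algebras. For
every sufficiently large power $Q$ of $q$, the elements $a(f)-b(f)^Q$,
$f\in A$, generate a proper ideal $I_Q$ of $B$.
\end{thm}

If $I_Q=B$, we first show that $1$ has an expression in terms of generators
of $I_Q$ whose coefficients have degree $O(Q)$. We then use such an
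expression to write an endomorphism of trace $1$ as a sum of terms whose
traces cancel.

\medskip

Borisov and Sapir \cite{BS05} gave an elementary proof in the setting of
polynomial self-maps of affine space. The degree estimate \eqref{eq:contract},
and the use of traces of Cartier operators to detect points over finite
fields, come from Anderson \cite{And00}. The proof of Lemma~\ref{lem:null}
uses the Frobenius splitting compatible with a complete intersection, as in
\cite{Fed83}. The maps $D_\lambda$ below are differential operators, and play
a role like that of the derivatives in Stepanov's method (\cite{Bom73},
\cite{SV86}).

\subsection{Coordinates}
We reduce to the following situation.
\begin{itemize}
\item[$(*)$] The module $\Omega_{A/\F_q}$ is generated by
$dx_1,\dots,dx_d$, and $B$ is \'etale over a polynomial ring
$\F_q[t_1,\dots,t_m]$, where $m\ge d$ and $t_i=a(x_i)$ for $i\le d$.
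\end{itemize}
It suffices to prove the theorem after inverting a non-zero element of $B$,
or after inverting a non-zero $f\in A$ together with $a(f)b(f)\in B$. So we
may assume that $A$ is \'etale over a polynomial ring $\F_q[x_1,\dots,x_d]$.
As $a$ is injective, the $t_i=a(x_i)$ extend to a transcendence basis
$t_1,\dots,t_m\in B$ of $\Frac B$. Choose a power $Q_0$ of $q$ such that all
$Q_0$-th powers in $B$ are separable over $\F_q(t_1,\dots,t_m)$. Let
$B'\subset B$ be the subalgebra generated by these powers, the $t_i$ and
$a(A)$. It is finitely generated and geometrically integral, and $B$ is
integral over it. By lying over, the theorem for $a,b^{Q_0}:A\to B'$ implies
the theorem for $a,b$. Finally, $\Frac B'$ is separable over
$\F_q(t_1,\dots,t_m)$, so $(*)$ holds after inverting an element of $B'$.

\subsection{Cartier operators}
By $(*)$, every $y\in B$ can be written uniquely as
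\[
y=\sum_{\alpha\in\{0,\dots,q-1\}^m}t^\alpha\,\theta_\alpha(y)^q,
\qquad \theta_\alpha(y)\in B .
\]
The maps $\theta_\alpha$ are $\F_q$-linear, and
$\theta_\alpha(z^qy)=z\,\theta_\alpha(y)$.

Fix finitely many generators of $B$. Let $B_s$ be the span of the monomials
of degree $\le s$ in them; it is a finite set. Let $\deg y$ be the least
$s\ge0$ with $y\in B_s$. A monomial of degree $s$ has the form $z^qw$, where
$\deg z\le s/q$ and $w$ belongs to a fixed finite set. Hence there is an
integer $c$ such that
\begin{equation}\label{eq:contract}
\deg\theta_\alpha(y)\le \frac{\deg y}{q}+c\qquad\text{for all $\alpha$ and $y$.}
\end{equation}
For $Q=q^n$, call a composite $\theta$ of $n$ of the maps $\theta_\alpha$ an
\emph{operator of level $Q$}. It satisfies
\begin{equation}\label{eq:level}
\theta(z^Qy)=z\,\theta(y),\qquad \deg\theta(y)\le\frac{\deg y}{Q}+2c .
\end{equation}
The $\theta_\alpha$ do not all vanish at a non-zero element. So for every
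$u\ne0$ and every $Q$, there is an operator $\theta$ of level $Q$ with
$\theta(u)\ne0$.

\subsection{A degree bound}
Let $J\subset B\otimes B$ be the ideal generated by the elements
$a(f)\otimes1-1\otimes b(f)$. The surjective ring homomorphism
\[
\mu_Q:B\otimes B\to B,\qquad y\otimes z\mapsto yz^Q,
\]
maps $J$ onto $I_Q$. For a fixed $\xi\in B\otimes B$, we have
$\deg\mu_Q(\xi)=O(Q)$. Let $\sQ$ be the set of powers $Q>1$ of $q$ with
$I_Q=B$. We have to show that $\sQ$ is finite.

\begin{lem}\label{lem:null}
For every $l\ge1$, there are an integer $c_l\ge0$ and finitely many elements
$\xi_i\in J^l$ with the following property. For every $Q\in\sQ$, there are
$g_i\in B$ such that
\begin{equation}\label{eq:null}
1=\sum_i g_i\,\mu_Q(\xi_i),\qquad \deg g_i\le c_lQ .
\end{equation}
\end{lem}

\begin{proof}
It is enough to treat $l=1$, since the identity can then be raised to the
$l$-th power. Put $\delta_i=a(x_i)\otimes1-1\otimes b(x_i)$ for $i\le d$. The
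$dx_i$ generate $\Omega_{A/\F_q}$, which is the conormal module of the
diagonal, so $J=(\delta_1,\dots,\delta_d)+J^2$. By Nakayama's lemma there is
$\epsilon\in1+J$ with $\epsilon J\subset(\delta_1,\dots,\delta_d)$.

Let $Q\in\sQ$, and put $e=\mu_Q(\epsilon)$ and
$\psi_i=\mu_Q(\delta_i)=t_i-b(x_i)^Q$. These elements have degree $O(Q)$. As
$1\in I_Q$, we can write $e=\sum_{i\le d} g_i\psi_i$. Choose the $g_i$ so
that $s=\max_i\deg g_i$ is minimal.

Let $\kappa=\theta_\alpha$, where $t^\alpha=(t_1\cdots t_d)^{q-1}$. Since
$\psi_i-t_i$ is a $q$-th power, expanding the product gives
$\kappa\bigl((\psi_1\cdots\psi_d)^{q-1}\bigr)=1$. Using
$e^q=e^{q-1}\sum g_i\psi_i$, we obtain
\[
e=\kappa\bigl(e^q(\psi_1\cdots\psi_d)^{q-1}\bigr)
=\sum_i\psi_i\,\kappa\Bigl(g_i\,e^{q-1}\prod_{j\ne i}\psi_j^{q-1}\Bigr).
\]
By \eqref{eq:contract}, the new coefficients have degree at most $s/q+O(Q)$.
Minimality gives $s\le s/q+O(Q)$, that is $s=O(Q)$. The required identity is
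\[
1=\mu_Q(1-\epsilon)+\sum_i g_i\,\mu_Q(\delta_i). \qedhere
\]
\end{proof}

\subsection{The trace}

\begin{proof}[Proof of Theorem~\ref{thm:hru}]
We begin with choices which do not depend on $Q$. Let $K=\Frac B$. The ring
$K\otimes B$ is a noetherian domain, because $B$ is geometrically integral.
The ideal $\mathfrak J$ generated in it by $J$ is proper. Indeed, the quotient
$K\otimes_{a,A,b}B$ maps to the non-zero ring $K\otimes_{a,\Frac A,b}K$, which
is defined because $a$ and $b$ are injective. By Krull's intersection theorem,
$\bigcap_l\mathfrak J^l=0$. Put $V=B_{2c+1}$. The $K$-vector space
$K\otimes V$ is finite dimensional, so we can fix $l\ge1$ with
\[
\mathfrak J^l\cap(K\otimes V)=0 .
\]
Let $c_l$ and $\xi_i=\sum_jy_{ij}\otimes z_{ij}\in J^l$ be as in
Lemma~\ref{lem:null}.

Each of the finitely many linear forms $\lambda:V\to\F_q$ extends to a
$K$-linear form on $K\otimes B$ which vanishes on $\mathfrak J^l$. Restrict
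this form to $1\otimes B$. Since it kills $\xi_i\cdot(1\otimes z)$, we get an
$\F_q$-linear map $D_\lambda:B\to K$ with
\begin{equation}\label{eq:D}
D_\lambda|_V=\lambda,\qquad
\sum_jy_{ij}D_\lambda(z_{ij}z)=0\quad\text{for all $i$ and all $z\in B$.}
\end{equation}
Consider the finite dimensional $\F_q$-vector spaces
\[
W=B_{c_l+2c+1},\qquad W'=V+\sum_{i,j}z_{ij}W .
\]
Choose a common denominator $u\in B\setminus\{0\}$, so that
$uD_\lambda(W')\subset B$ for all $\lambda$.

\medskip

Assume now that $\sQ$ is infinite. Take $Q\in\sQ$ so large that $B_Q$
contains $u$ and all the finite sets $uD_\lambda(W')$ and
$y_{ij}uD_\lambda(W')$. Choose an operator $\theta$ of level $Q$ with
$\theta(u)\ne0$. By \eqref{eq:level}, $\theta(u)\in V$. Choose $\lambda$ with
$\lambda(\theta(u))=1$, and define
\[
\Phi:W'\to W',\qquad \Phi(w)=\theta\bigl(uD_\lambda(w)\bigr).
\]
By \eqref{eq:level}, $\Phi$ takes values in $V$. By \eqref{eq:D}, its
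restriction to $V$ is $v\mapsto\lambda(v)\theta(u)$. Therefore
\[
\tr\Phi=\lambda(\theta(u))=1 .
\]

On the other hand, \eqref{eq:null} reads $1=\sum_{i,j}g_iy_{ij}z_{ij}^Q$.
Multiply $uD_\lambda(w)$ by this expression and apply $\theta$. By
\eqref{eq:level}, we find $\Phi=\sum_{i,j}m_{ij}\circ\Phi_{ij}$, where
$m_{ij}:W\to W'$ is multiplication by $z_{ij}$, and
\[
\Phi_{ij}:W'\to W,\qquad
\Phi_{ij}(w)=\theta\bigl(g_iy_{ij}uD_\lambda(w)\bigr).
\]
The map $\Phi_{ij}$ does take values in $W$, as the argument of $\theta$ has
degree at most $(c_l+1)Q$. For each $i$ and each $w\in W$, \eqref{eq:D} gives
\[
\sum_j\Phi_{ij}\bigl(m_{ij}(w)\bigr)
=\theta\Bigl(g_iu\sum_jy_{ij}D_\lambda(z_{ij}w)\Bigr)=0 .
\]
Hence
\[
\tr\Phi=\sum_{i,j}\tr(m_{ij}\circ\Phi_{ij})
=\sum_{i,j}\tr(\Phi_{ij}\circ m_{ij})=0 .
\]
This contradiction shows that $\sQ$ is finite.
\end{proof}

\end{document}
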